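\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}\newcommand{\dm}{\,\mathrm d_mt}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{\bf The obstacle problem as the limit of the critical polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\ge2$, $n>2m$ and $p=(n+2m)/(n-2m)$. We describe how positive
solutions of $(-\Delta)^mu=u^p$ degenerate when neither a sign condition
nor an energy bound is imposed. Every sequence of solutions has a
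subsequence converging to a solution of the obstacle problem
$\min\{u,(-\Delta)^mu-u^p\}=0$, and blow-up occurs only on the contact set.
Conversely, every solution of this obstacle problem is a limit of solutions
with uniformly small errors. Normalized limits of sequences tending to zero
solve the linear obstacle problem with isolated balanced poles, and every
solution of the linear obstacle problem in $n-1$ variables is such a limit
of exact solutions. For $n=2m+1$ and $n=2m+2$ we construct smooth positive
solutions whose limit is not a solution.
\end{abstract}

\section{Introduction}\label{intro}
Let $m\ge2$ and $n>2m$ be integers, and let $\Omega\subset\R^n$ be open.
We study positive solutions of
\begin{equation}\label{pde}
(-\Delta)^mu=u^p,\qquad p=\frac{n+2m}{n-2m},
\end{equation}
that is, metrics $u^{4/(n-2m)}|dx|^2$ of constant positive $Q$-curvature of
order $2m$. For $m=1$, isolated singularities were classified by
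Caffarelli, Gidas and Spruck \cite{CGS}, and Schoen's Harnack inequality
gives a universal local energy bound \cite{LZ}. Limits of solutions are
then solutions, and blow-up points are isolated. For $m\ge2$ the existing
theory needs a substitute for the maximum principle. Jin, Li and Xiong
\cite{JLX} and Jin and Xiong \cite{JX} work with a positive integral
representation, and the compactness theorems in \cite{LX,MP} rest on the
positivity of a Green function. The analysis in \cite{CP,Ro} assumes
bounded energy instead.

Wei, Yang and Yang \cite{WYY} recently showed that such hypotheses are not
automatic. For $m=2$ they constructed a positive solution in a punctured
ball which is unbounded, has lower limit zero at the origin, and is not
superharmonic there. Huang, Li and Pu \cite{HLP} also obtained such
examples. They proved that the signs $(-\Delta)^ju>0$ hold near a
nonremovable isolated singularity exactly when $\liminf u>0$. This leaves
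the question of what the compactness theory of \eqref{pde} is when
positivity of $u$ is the only assumption. We show that it is governed by a
free boundary problem.

Put $L=(-\Delta)^m$, $s=n-2m$ and $a=s/2$, and let
$\Gamma(x)=c_{n,m}|x|^{-s}$ be the fundamental solution of $L$. If $Lu$ is
a nonnegative measure, then locally $u$ is a potential plus a polyharmonic
function. We always use the values given by this formula. They are lower
semicontinuous and equal the limits of the averages of $u$ over small
balls. A nonnegative $u\in L^p_\loc(\Omega)$ is an \emph{obstacle solution}
if
\begin{equation}\label{obstacle}
Lu=u^p+\nu,\qquad \nu\ge0,\qquad \nu(\{u>0\})=0,
\end{equation}
and $u$ is finite and continuous on the open set $\{u>0\}$. For $m=2$ this
is the obstacle problem for an elastic plate \cite{Fr,CF}, with the load
$u^p$; see \cite{Sch} for higher orders.

Sequences $u_k$ may be defined on open sets which contain any given compact
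subset of $\Omega$ for large $k$. An \emph{approximating sequence} consists
of positive continuous functions with
\begin{equation}\label{approx}
L(u_k-e_k)=u_k^p,\qquad e_k\to0\quad\text{in }L^\infty_\loc(\Omega).
\end{equation}
Any sequence of positive solutions is an example, with $e_k=0$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Every approximating sequence has a subsequence which converges in
$L^1_\loc(\Omega)$ to an obstacle solution $u$. The convergence is locally
uniform in $\{u>0\}$.
\item[(ii)] Every obstacle solution is the $L^1_\loc$ limit of an
approximating sequence.
\end{itemize}
\end{theorem}

This is a counterpart, without any energy bound, of Struwe's description of
Palais--Smale sequences \cite{St}. When the limit is zero, we normalize the
sequence. Call $F$ a \emph{profile} if $u_k/\lambda_k\to F$ in
$L^1_\loc(\Omega)$ for some positive smooth solutions $u_k$ of \eqref{pde}
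and positive numbers $\lambda_k\to0$. Let $Q(y)=A(1+|y|^2)^{-a}$ be the
standard bubble, so that $LQ=Q^p$, and put $I_p=\int Q^p$.

\begin{theorem}\label{profile}
Let $u_k$ be positive solutions, let $\lambda_k\to0$, and suppose that
$u_k/\lambda_k$ is bounded in $L^1_\loc(\Omega)$. A subsequence converges to
a profile $F\ge0$ with
\begin{equation}\label{linobstacle}
LF=\sum_{q\in P}c_q\delta_q+\nu,\qquad c_q>0,\quad\nu\ge0,\quad
\nu(\{F>0\})=0.
\end{equation}
The set $P$ is discrete and closed in $\{F>0\}$, and the convergence is
locally uniform in $\{F>0\}\setminus P$. Each pole is balanced:
\begin{equation}\label{balance}
F(x)=c_q\Gamma(x-q)+O(|x-q|^2)\qquad(x\to q).
\end{equation}
Its whole mass is carried by one bubble, and
$\lambda_k\max_{\overline{B_r(q)}}u_k\to AI_p/c_q$ for small $r$.
\end{theorem}

Theorems \ref{main}(i) and \ref{profile} are local and conformally
covariant, so they also apply to constant $Q$-curvature metrics on any
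locally conformally flat manifold. The next two theorems show that exact
solutions do produce the free boundary.

\begin{theorem}\label{realize}
\begin{itemize}
\item[(i)] Every everywhere positive $F$ which satisfies
\eqref{linobstacle}--\eqref{balance}, with $P$ locally finite, is a profile.
\item[(ii)] Let $\Omega=\omega\times\R$, with $\omega\subset\R^{n-1}$ open.
A function $F(x',x_n)=f(x')$ is a profile if and only if $f$ is continuous
and
\[
f\ge0,\qquad (-\Delta)^mf\ge0\ \text{ in }\omega,\qquad
(-\Delta)^mf=0\ \text{ in }\{f>0\}.
\]
\end{itemize}
\end{theorem}

Thus, for $m=2$ and every $n\ge5$, each solution of the classical plate
problem with zero obstacle, in at most $n-1$ variables, is a blow-up
profile of \eqref{pde}. An example is $\max\{x_1,0\}^3$, which vanishes on
a half-space.

\begin{theorem}\label{defect}
Let $n\in\{2m+1,2m+2\}$, and write $x=(y,z)\in\R^{s+3}\times\R^{2m-3}$.
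There are $\delta>0$ and positive smooth solutions $u_k$ of \eqref{pde} in
$B_1$ which converge in $L^1_\loc$ to a function $u$ with
\[
c|z|^3\le u\le C|z|^3,\qquad
Lu=u^p+\delta\,\mathcal H^{s+3}|_{\{z=0\}}.
\]
In particular, $\int_{B_{1/2}}u_k^q\to\infty$ for every $q>p$.
\end{theorem}

So the biharmonic equation in dimensions five and six is not closed under
weak convergence, and its elementary local $L^p$ bound cannot be improved.
The singularities found in \cite{WYY,HLP} fit into this picture as contact
points.

\begin{corollary}\label{singular}
Let $u$ be a positive solution in $B_1\setminus\{0\}$ which is unbounded
near $0$. Then $u$ is the limit of an approximating sequence in $B_1$ if
and only if $\liminf_{x\to0}u=0$. In this case, whenever $x_k\to0$ and
$\inf_ku(x_k)>0$, there are $r_k=o(|x_k|)$ such that a subsequence of
$u(x_k+r_k\,\cdot)$ converges to a single pole $b\Gamma(\cdot-q)$.
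\end{corollary}

Two questions are left open. We do not know whether the symmetry can be
removed from Theorem \ref{realize}(ii). Nor do we know which obstacle
solutions are limits of exact solutions, rather than of approximating
sequences; a nonzero measure $\nu$ in \eqref{obstacle} is obtained from
exact solutions only in the dimensions of Theorem \ref{defect}.

We now outline the proofs. At a blow-up point we compare $u_k$ with a
bubble and test the difference against the dilation Jacobi field. The
nonlinear remainder is nonnegative by convexity, and the Jacobi field is
positive outside the core of the bubble. Consequently all other bubbles,
however many there are, enter with one sign. This shows that the regular
part of the limit is nonpositive at every blow-up point, and gives
Theorems \ref{main}(i) and \ref{profile}.

For Theorem \ref{realize}(ii) we must approximate $\nu$ by finitely many
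point masses per period, so that all poles are balanced and the potential
stays positive. We do not prescribe the configuration. We minimize an
energy over all finitely supported measures on a cylinder of small
circumference. The periodic images of an atom give it a finite self-energy.
A mass transfer argument, as in Motzkin and Straus \cite{MS}, then bounds
the number of atoms of a minimizer. Its Euler--Lagrange conditions are
exactly balance and nonnegativity. A generic perturbation makes the
potential strictly positive, and the poles are then replaced by bubbles.

Several ideas come from \cite{WYY}: balanced poles with a positive
potential, subtraction of Taylor polynomials from $\Gamma$, the integral
form of the Pohozaev identities, the term $\kappa|z|^2$, and the use of
theta functions for positivity. Lattices of bubbles were constructed for
variable curvature in \cite{LWX}. In the critical dimension $n=2m$,
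blow-up on zero sets of polyharmonic functions is known from
\cite{ARS,Ma,HIM}. We know of no earlier link between \eqref{pde} and the
obstacle problem.

Section \ref{prelim} collects preliminaries. Theorems \ref{main} and
\ref{profile} are proved in Sections \ref{blow}--\ref{converse}, together
with Corollary \ref{singular}. Theorem \ref{realize} occupies Sections
\ref{glue}--\ref{config}, and Theorem \ref{defect} is proved in Section
\ref{lattice}. Polyharmonic means annihilated by $L$. Constants are
independent of $k$ and of the small parameters, unless a dependence is
indicated. We use the identities $a(p-1)=2m$ and $a(p+1)=n$ without comment.

\section{Potentials and the standard bubble}\label{prelim}
Put $\Gamma_r=\min\{\Gamma,c_{n,m}r^{-s}\}$. If $x'$ is a point of a closed
set $E$ nearest to $x$, then
\begin{equation}\label{nearest}
|x'-y|\le2|x-y|,\qquad\Gamma(x-y)\le2^s\Gamma(x'-y)\qquad(y\in E).
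\end{equation}
The following lemma is the usual continuity principle of potential theory
\cite{Lan}, in the form we need.

\begin{lemma}\label{zeros}
Let $u\ge0$ and $Lu=\mu\ge0$, and let $Z\subset\{u=0\}$ be compact. As
$r\to0$,
\begin{equation}\label{kato}
\sup_{x\in Z}\int_{B_r(x)}\Gamma(x-y)\dd\mu(y)\to0,\qquad
\sup_{x\in\R^n}\int_{Z\cap B_r(x)}\Gamma(x-y)\dd\mu(y)\to0.
\end{equation}
In particular $\Gamma*(\one_Z\mu)$ is continuous. For each $x_0\in Z$,
\begin{equation}\label{local}
\sup_{B_r(x_0)}\big|u-\Gamma*(\one_{B_{2r}(x_0)}\mu)\big|\to0.
\end{equation}
\end{lemma}
\begin{proof}
Near $Z$ write $u=h+\Gamma*(\chi\mu)$, where $\chi$ is a cutoff equal to
one near $Z$. On $Z$, the continuous functions $\Gamma_r*(\chi\mu)$
increase to $-h$ as $r\downarrow0$. By Dini's theorem the convergence is
uniform. Since $\Gamma-\Gamma_{2r}\ge(1-2^{-s})\Gamma\one_{B_r}$, this
gives the first limit in \eqref{kato}. The second follows from
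\eqref{nearest}. Finally, $\Gamma(x-y)\le2^s\Gamma(x_0-y)$ for
$x\in B_r(x_0)$ and $y\notin B_{2r}(x_0)$. By dominated convergence, the
difference in \eqref{local} tends to $h(x_0)+\Gamma*(\chi\mu)(x_0)=0$.
\end{proof}

If $u\ge0$ and $L(u-e)=u^p$ in $B_{2R}$, testing with a high power of a
cutoff and using Young's inequality gives
\begin{equation}\label{universal}
\int_{B_R}u^p\le C\big(R^a+R^s\|e\|_{L^\infty(B_{2R})}\big).
\end{equation}
Set $Q_{\eps,q}=\eps^{-a}Q((\cdot-q)/\eps)$. Then
$Q_{\eps,q}=\Gamma*Q_{\eps,q}^p$, the mass $\int Q_{\eps,q}^p$ equals
$I_p\eps^a$, and $A=c_{n,m}I_p$. Define
\[
V=pQ^{p-1},\qquad Z_0=\frac{|y|^2-1}{|y|^2+1}\,Q,\qquad
Z_j=\partial_jQ\quad(1\le j\le n).
\]
Since $aQ+y\cdot\nabla Q=-aZ_0$, integration by parts gives
\begin{equation}\label{moments}
\int VZ_0=I_p,\qquad\int y_iVZ_j=-I_p\delta_{ij}\quad(1\le i,j\le n).
\end{equation}

\begin{lemma}\label{bubble}
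\begin{itemize}
\item[(a)] Every bounded nonnegative solution $w\not\equiv0$ of \eqref{pde}
in $\R^n$ is some $Q_{\eps,q}$.
\item[(b)] The operator $T\phi=\Gamma*(V\phi)$ is compact for the norm
$\|\phi\|_*=\int|\phi|Q^p$, and $\ker(\Id-T)$ is spanned by
$Z_0,\dots,Z_n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{universal}, $\Gamma*w^p$ is finite, and the averages of $w$
and $\Gamma*w^p$ over $B_R$ are $O(R^{-a})$. Their difference is
polyharmonic, so it vanishes. The positive locally bounded solutions of
$w=\Gamma*w^p$ are the bubbles \cite{CLO,Li}; see also \cite{Lin,WX}.

(b) Write $\phi=Q\psi$ and use stereographic projection. The norm becomes a
multiple of the $L^1(S^n)$ norm of $\psi$, and $T$ becomes convolution with
a multiple of the integrable kernel $|\xi-\xi'|^{-s}$. Hence $T$ is
compact. By the Funk--Hecke formula (see \cite{FL}) and $TQ=pQ$, its
eigenvalue on harmonics of degree $j$ is $p\prod_{i<j}(i+a)/(i+n-a)$. This
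equals one only for $j=1$.
\end{proof}

\section{The regular part at a blow-up point}\label{blow}
We treat Theorems \ref{main}(i) and \ref{profile} together. Suppose that
$0<\lambda_k\le1$, that $u_k>0$ is continuous, and that
\[
L(u_k-e_k)=u_k^p,\qquad e_k/\lambda_k\to0\text{ in }L^\infty_\loc,\qquad
u_k/\lambda_k\text{ is bounded in }L^1_\loc.
\]
The function $u_k-e_k$ is continuous, so we may take $e_k$ continuous.
Testing the equation shows that the measures
$\mu_k=\lambda_k^{-1}u_k^p\dd x$ are locally bounded. For a ball
$B\Subset\Omega$ and a cutoff $0\le\chi\le1$ equal to one near
$\overline B$, write
\begin{equation}\label{rep}
u_k=\Gamma*(\chi u_k^p)+\lambda_kh_k+e_k.
\end{equation}
The $h_k$ are polyharmonic and bounded in $L^1$ near $\overline B$. After
passing to a subsequence, $\mu_k\rightharpoonup\mu$ and
$u_k/\lambda_k\to F$ in $L^1_\loc(\Omega)$. Moreover $h_k\to h$ uniformly
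on $\overline B$, and $F=\Gamma*(\chi\mu)+h\ge0$ there. Define the regular
part
\[
F^\circ(x)=h(x)+\int_{y\ne x}\Gamma(x-y)\chi(y)\dd\mu(y).
\]
It equals $F(x)$ unless $x$ is an atom of $\mu$. Let $S$ be the closed set
of points in no neighborhood of which the sequence $u_k$ is bounded.

\begin{proposition}\label{key}
Let $x_0\in S$. Along a subsequence there are $x_k\to x_0$ and
$\eps_k\to0$ such that
\begin{equation}\label{bubbleseq}
w_k:=\eps_k^au_k(x_k+\eps_k\,\cdot)\to Q\quad\text{locally uniformly}.
\end{equation}
For every such sequence, $I_p\eps_k^a/\lambda_k\to\mu(\{x_0\})$. Moreover,
$F^\circ(x_0)\le0$.
\end{proposition}
\begin{proof}
Take $\bar x_k\to x_0$ with $u_k(\bar x_k)\to\infty$, and put
$t_k=u_k(\bar x_k)^{-1/s}$. Rescale $u_k$ at a maximum point of
$(t_k-|x-\bar x_k|)^au_k(x)$ in $B_{t_k}(\bar x_k)$, so that the value at
this point becomes one. The rescaled functions are bounded by $2^a$ on
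balls exhausting $\R^n$. Elliptic estimates and Lemma \ref{bubble}(a) give
\eqref{bubbleseq}, after a fixed translation and dilation.

Now let any sequence satisfying \eqref{bubbleseq} be given, and put
$\Lambda_\alpha(\phi)=\int_{B_1}\phi Z_\alpha$ for $0\le\alpha\le n$. The map
\[
(t,\xi)\mapsto\big(\Lambda_\alpha(t^aQ(\xi+t\,\cdot)-Q)\big)_\alpha
\]
has a nondegenerate zero at $(1,0)$. By degree theory, we may change
$\eps_k$ by a factor $1+o(1)$ and $x_k$ by $o(\eps_k)$ so that
$\Lambda_\alpha(w_k-Q)=0$ for all $\alpha$. From now on we mostly omit the
index $k$, and we write $x=x_k+\eps y$ and $\eta=\lambda\eps^a$.

Choose $B$ centered at $x_0$, and define on $\R^n$
\[
f(y)=\eps^{ap}(\chi u_k^p)(x),\qquad
g(y)=\eps^a\one_B(x)(\lambda h_k+e_k)(x),\qquad w=\Gamma*f+g.
\]
Then $w\ge0$ everywhere, and $w=w_k$ when $x\in B$. Also $|g|\le C\eta$, and
$g/\eta\to h(x_0)$ pointwise. Put
\[
\phi=w-Q,\qquad N=f-Q^p-V\phi,\qquad J=\int|N|Q<\infty.
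\]
We have
\begin{equation}\label{phieq}
\phi-T\phi=\Gamma*N+g.
\end{equation}
Since $\Gamma*Q^p=Q$, the right side has norm at most $J+C\eta$. The
conditions $\Lambda_\alpha=0$ define a closed complement of $\ker(\Id-T)$,
so $\|\phi\|_*\le C(J+\eta)$. On $B_2$ we have $\phi\to0$ uniformly and
$|N|\le C\phi^2$. Therefore
\begin{equation}\label{core}
\int_{B_2}|N|Q=o(J+\eta).
\end{equation}

Next we examine the sign of $N$. When $x\in B$ we have $f=w^p$, so $N\ge0$
by convexity. Everywhere we have $N\ge f-Vw$. For fixed $r>0$, returning
to the variable $x$ gives
\begin{equation}\label{tail}
\int_{|y|>r/\eps}VwQ\le C\eps^{ap}\int_{|x-x_k|>r}
\frac{\Gamma*(\chi u_k^p)+C\lambda}{|x-x_k|^{n+2m}}\dd x
\le C_r\eps^{ap}\lambda=o(\eta).
\end{equation}
Thus the negative part of $N$ satisfies $\int N_-Q=o(\eta)$.

Multiply \eqref{phieq} by $VZ_0$ and integrate. As $|Z_0|\le Q$, all
integrals converge absolutely. Since $TZ_0=Z_0$, we obtain
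$\int NZ_0=-\int gVZ_0$. By \eqref{moments} and \eqref{core},
\begin{equation}\label{identity}
\int_{|y|>2}N_+Z_0=-I_ph(x_0)\eta+o(J+\eta).
\end{equation}
For $|y|>2$ we have $Z_0\ge\frac35Q$. The left side of \eqref{identity} is
therefore at least $\frac35J-o(J+\eta)$, and we conclude that $J=O(\eta)$.

In \eqref{identity} keep only the region $|y|>r/\eps$, and use
$N_+\ge f-Vw$ and \eqref{tail}. After division by $\eta$,
\[
\int_{|x-x_k|>r}\eps^{-s}Z_0\Big(\frac{x-x_k}{\eps}\Big)\chi\dd\mu_k
\le-I_ph(x_0)+o(1).
\]
The kernel converges to $I_p\Gamma(x-x_0)$, uniformly away from $x_0$.
Letting $k\to\infty$ and then $r\to0$ proves $F^\circ(x_0)\le0$.

It remains to identify the atom. For fixed $R$,
\[
\mu_k(B_{R\eps}(x_k))=\frac{\eps^a}{\lambda}\Big(\int_{B_R}Q^p+o(1)\Big).
\]
In particular $\eps^a/\lambda$ is bounded. When $x\in B$, Young's
inequality gives $w^p\le C(N+Q^p)$. Hence, for small $r$,
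\[
\mu_k\big(B_r(x_k)\setminus B_{R\eps}(x_k)\big)
\le C\frac{\eps^a}{\lambda}\Big[\Big(\frac r\eps\Big)^sJ+R^{-2m}\Big]
\le C(r^s+R^{-2m}),
\]
with $C$ independent of $r$ and $R$. Let $k\to\infty$, then $r\to0$ and
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{universal}, the preceding discussion applies with $\lambda_k=1$.
Write $u=F$. If $x_0\in S$, Proposition \ref{key} gives $\mu(\{x_0\})=0$.
Thus $u(x_0)=F^\circ(x_0)\le0$, and $S\subset\{u=0\}$. Off $S$, elliptic
estimates for $u_k-e_k$ give locally uniform convergence, so $u$ is
continuous and $\mu=u^p\dd x$ there. Fatou's lemma shows that
$\nu=\mu-u^p\dd x$ is nonnegative. It is carried by $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Off $S$, the functions $u_k/\lambda_k$ solve linear equations with the
locally bounded potentials $u_k^{p-1}$. They are therefore locally bounded
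and converge locally uniformly there, and $\mu=0$ off $S$. Let
$P\subset S$ be the set of atoms of $\mu$, and put $c_q=\mu(\{q\})$. By
Proposition \ref{key}, $F=0$ on $S\setminus P$. This gives
\eqref{linobstacle} and $P=S\cap\{F>0\}$.

If $q\in P$ and $x\ne q$ is close to $q$, then
$F^\circ(x)\ge c_q\Gamma(x-q)-C>0$, so $x\notin S$. Thus $q$ is isolated in
$S$. Choose a ball $B$ centered at $q$ with $\overline B\cap S=\{q\}$. The
maxima of $u_k$ on $\overline B$ tend to infinity, since $\mu$ would
otherwise vanish in $B$. Rescaling at the maximum points gives
\eqref{bubbleseq} with $\max_{\overline B}u_k=A\eps_k^{-a}$. The assertion
about the single bubble follows from Proposition \ref{key}.

Finally, write $F=c_q\Gamma(\cdot-q)+H$ in $B$. Take
$\chi\in C_c^\infty(B)$ equal to one near $q$, and put $f_k=\chi u_k^p$ and
$H_k=(u_k-\Gamma*f_k)/\lambda_k$. Since $LH_k\to0$ uniformly in $B$, we
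have $H_k\to H$ in $C^1_\loc(B)$. Let $\mathcal D$ be either $\partial_j$
or $a+(x-q)\cdot\nabla$. The symmetry and homogeneity of $\Gamma$ give
$\int f_k\mathcal D(\Gamma*f_k)=0$. Integration by parts turns
$\int f_k\mathcal Du_k$ into an integral of $u_k^{p+1}$ over the support of
$\nabla\chi$, which is $O(\lambda_k^{p+1})$. Dividing by $\lambda_k^2$, we
find $\int\chi\,\mathcal DH_k\dd\mu_k\to0$. Hence $\mathcal DH(q)=0$ for
each $\mathcal D$, which is \eqref{balance}.
\end{proof}

\section{Approximation of an obstacle solution}\label{converse}
Let $u$ be an obstacle solution and $\mu=u^p\dd x+\nu$. In $\{u>0\}$ it is
a smooth solution of \eqref{pde}, but it may be unbounded near a zero. We
first show that its peaks near a zero are isolated.

\begin{lemma}\label{islands}
Let $u(x_0)=0$, $x_k\to x_0$ and $u(x_k)>\delta>0$. There are
$r_k=o(|x_k-x_0|)$ such that a subsequence of $u(x_k+r_k\,\cdot)$
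converges to some $b\Gamma(\cdot-q)$, $b>0$, in the sense of Theorem
\ref{profile}. The component of $\{u>\delta\}$ containing $x_k$ has
diameter $o(|x_k-x_0|)$.
\end{lemma}
\begin{proof}
Let $d_k=|x_k-x_0|$, and let $\mu_k'$ be the restriction of $\mu$ to
$B_{4d_k}(x_0)$. By Lemma \ref{zeros}, $u=\Gamma*\mu_k'+o(1)$ on
$B_{2d_k}(x_0)$, and $\Gamma*\mu_k'(x_0)\to0$. The function
$r\mapsto\Gamma_r*\mu_k'(x_k)$ is continuous and nonincreasing. Its limit at
$r=0$ is at least $\delta-o(1)$. At $r=td_k$ it is at most
$(4/t)^s\,\Gamma*\mu_k'(x_0)$. It therefore takes the value $\delta/2$ at
some $r_k=o(d_k)$. Thus, locally uniformly,
\[
F_k:=u(x_k+r_k\,\cdot)=\Gamma*\sigma_k+o(1),\qquad
\int\Gamma_1\dd\sigma_k=\delta/2,
\]
where $\sigma_k$ is the rescaled measure. Along a subsequence,
$\sigma_k\rightharpoonup\sigma$ and $F_k\to F=c+\Gamma*\sigma$ in
$L^1_\loc(\R^n)$, with $c=\delta/2-\int\Gamma_1\dd\sigma\ge0$.

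On each compact set, $\Gamma*\sigma_k$ has a positive lower bound
independent of $k$. So $F>0$, and the functions $r_k^aF_k$ are positive
smooth solutions on balls exhausting $\R^n$. Apply Theorem \ref{profile}
with $\lambda_k=r_k^a$. If $F$ has no pole, then $\sigma=0$ and
$F_k(0)\to\delta/2$, a contradiction. At a pole $q$, the nonnegative
function $c+\Gamma*(\sigma-c_q\delta_q)$ vanishes. Hence
$F=c_q\Gamma(\cdot-q)$. It follows that $F_k<\delta$ on a large fixed
sphere, so the component has diameter $O(r_k)$. This applies to every
subsequence, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix an open set $D\Subset\Omega$ and $0<\delta<1$. It is enough to find a
positive continuous $\tilde u$ and a function $e$ with
\begin{equation}\label{goal}
L(\tilde u-e)=\tilde u^p\ \text{ in }D,\qquad
\|e\|_{L^\infty(D)}+\|\tilde u-u\|_{L^1(D)}\le C_D\delta.
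\end{equation}
Put $K=\overline D$ and $Z=K\cap\{u=0\}$. We may assume that $Z$ is not
empty.

\emph{Step 1: removing the peaks near $Z$.} Let $O_\rho$ be the union of
the components of $\{u>\delta\}$ whose distance from $Z$ is less than
$\rho$. By Lemma \ref{islands} and compactness, their diameters tend to zero
uniformly as $\rho\to0$. Thus $O_\rho$ lies in a shrinking neighborhood of
$Z$ and does not meet $Z$. In particular $\mu(O_\rho)\to0$ and
$\int_{O_\rho}u\to0$. Define
\[
v=0\ \text{ on }O_\rho,\qquad v=\min\{u,2(u-\delta)_+\}\ \text{ elsewhere}.
\]
Then $v$ is continuous on $K$ and vanishes within distance $\rho$ of $Z$.
Off $O_\rho$, it differs from $u$ only where $u\le2\delta$. The function
\[
e^1=v-u+\Gamma*\big(\one_{O_\rho}u^p+\one_{K\setminus O_\rho}(u^p-v^p)\big)
\]
satisfies $L(v-e^1)=v^p+\nu$ in $D$. On $K$ we have
$e^1=E_\rho+O(\delta)$, where
\[
E_\rho=\Gamma*(\one_{O_\rho}\mu)-\one_{O_\rho}u.
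\]

We claim that $\sup_K|E_\rho|\le(2^{s+1}+2)\delta$ for small $\rho$. Let
$\rho_k\to0$, and let $x_k\in K$ converge to $x_0$. If $x_0\notin Z$, then
$E_{\rho_k}(x_k)\to0$. If $x_0\in Z$, use \eqref{local} to choose a ball
$B$ centered at $x_0$ with $|u-\Gamma*(\one_B\mu)|\le\delta$ near $x_0$.
The part of $O_{\rho_k}$ outside $B$ contributes $o(1)$ to
$E_{\rho_k}(x_k)$. Let $C_k$ be the component of $\{u>\delta\}$ containing
$x_k$, or the empty set if $u(x_k)\le\delta$. Let $x_k'$ be a point of its
complement nearest to $x_k$. Then $x_k'\to x_0$ and $u(x_k')\le\delta$, so
\eqref{nearest} gives
\[
\Gamma*(\one_{B\setminus C_k}\mu)(x_k)
\le2^s\,\Gamma*(\one_B\mu)(x_k')\le2^{s+1}\delta.
\]
If $x_k\notin O_{\rho_k}$, then $O_{\rho_k}$ does not meet $C_k$, and
$0\le E_{\rho_k}(x_k)\le2^{s+1}\delta+o(1)$. Otherwise
$C_k\subset O_{\rho_k}$, and
\[
|E_{\rho_k}(x_k)|\le\delta+\Gamma*(\one_{B\setminus O_{\rho_k}}\mu)(x_k)+o(1)
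\le(2^{s+1}+1)\delta+o(1).
\]
This proves the claim. We now fix $\rho$ so that
$\|e^1\|_{L^\infty(D)}+\|v-u\|_{L^1(D)}\le C_D\delta$.

\emph{Step 2: replacing $\nu$ by bubbles.} Let $\nu_K=\one_K\nu$, which is
supported in $Z$, and let $M$ be its mass. If $M=0$, adding a small
positive constant to $v$ gives \eqref{goal}. Suppose $M>0$, and put
$b_k=M/k$. We claim that there are finite sets $X_k\subset Z$ with
\begin{equation}\label{sample}
b_k\sum_{q\in X_k}\delta_q\rightharpoonup\nu_K,\qquad
\lim_{r\to0}\ \sup_k\ \max_{q\in X_k}\
b_k\sum_{\substack{q'\in X_k\\0<|q'-q|<r}}\Gamma(q-q')=0.
\end{equation}
By \eqref{kato}, $\nu_K$ has no atoms, and there is a kernel
$\widetilde\Gamma\ge\Gamma$ with $\widetilde\Gamma/\Gamma\to\infty$ at the
origin and $C_0=\sup_Z\widetilde\Gamma*\nu_K<\infty$. Choose independent
random points $q_1,\dots,q_k$ with law $\nu_K/M$. Discard $q_i$ if
$b_k\sum_{j\ne i}\widetilde\Gamma(q_i-q_j)>2C_0$. By the law of large
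numbers, applied conditionally on $q_1$, the probability that $q_1$ is
discarded tends to zero. Hence the proportion of discarded points tends to
zero in probability. The empirical measures converge to $\nu_K/M$, so
suitable realizations of the remaining points satisfy \eqref{sample}.

For $q\in X_k$ let $U_q$ be the bubble centered at $q$ with mass $b_k$.
Then $U_q\le b_k\Gamma(\cdot-q)$, and the ratio of the two sides tends to
one uniformly outside $B_r(q)$, for each $r>0$. Put $w_k=\max_qU_q$. The
maximum at $x$ is attained at a nearest center $q(x)$. By \eqref{nearest}
and \eqref{sample}, the sum of $U_q(x)$ over the centers $q\ne q(x)$ in
$B_r(x)$ is uniformly small for small $r$. The same holds for the
corresponding part of $\Gamma*\nu_K$, by \eqref{kato}. Weak convergence
controls the remaining parts. Thus, uniformly on $K$,
\begin{equation}\label{uniform}
\sum_qU_q-w_k\to\Gamma*\nu_K,\qquad\max_{q\ne q(x)}U_q(x)\to0.
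\end{equation}
Since $\sum_qU_q\to\Gamma*\nu_K$ in $L^1(K)$, we have $w_k\to0$ in
$L^1(K)$. Also $w_k\to0$ uniformly on $K\cap\{v>0\}$. Together with
\eqref{uniform}, this shows that
\[
R_k=(v+w_k)^p-v^p-\sum_qU_q^p\to0\quad\text{uniformly on }K.
\]
For large $k$, \eqref{goal} holds with
\[
\tilde u=v+w_k,\qquad
e=e^1+w_k-\sum_qU_q+\Gamma*\nu_K-\Gamma*(\one_KR_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
By \cite[Lemma 2.1]{HLP}, $u\in L^p_\loc(B_1)$ and the equation holds in
the sense of distributions in $B_1$. Since $u$ is unbounded near $0$, it is
an obstacle solution exactly when $u(0)=0$. The value $u(0)$ is the limit
of the averages of $u$, and $u$ is lower semicontinuous. So $u(0)=0$ is
equivalent to $\liminf_{x\to0}u=0$. Apply Theorem \ref{main} and Lemma
\ref{islands}.
\end{proof}

\section{Replacing balanced poles by bubbles}\label{glue}
\subsection{An inverse without Lagrange multipliers}
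We subtract from $\Gamma$ its Taylor polynomial of degree one and define
\[
K_qf(x)=\int\big[\Gamma(x-y)-\Gamma(q-y)-(x-q)\cdot\nabla\Gamma(q-y)\big]f(y)\dd y.
\]
The bracket is $O(|x-q|^2|y-q|^{-s-2})$ when $|y-q|\ge2|x-q|$. On the
remaining region we estimate its three terms separately. This gives, for
$1<\gamma<2$,
\begin{equation}\label{weighted}
|f|\le|x-q|^{\gamma-2m}\quad\Longrightarrow\quad
|K_qf|\le C_\gamma|x-q|^\gamma.
\end{equation}
For a ball $B$ centered at $q$, set $V_{\eps,q}=pQ_{\eps,q}^{p-1}$ and
$T_{B,\eps}\phi=\one_BK_q(\one_BV_{\eps,q}\phi)$.

\begin{lemma}\label{inverse}
For small $\eps$, the operator $\Id-T_{B,\eps}$ is invertible on
$|x-q|^{3/2}L^\infty(B)$, with an inverse bounded independently of $\eps$.
\end{lemma}
\begin{proof}
Consider $T_0\phi=K_0(V\phi)$ on $|y|^{3/2}L^\infty(\R^n)$. Since
$V\le C(1+|y|)^{-4m}$, estimate \eqref{weighted} gives
\[
|T_0\phi|\le C\|\phi\|\min\{|y|^{5/4},|y|^{7/4}\}.
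\]
The images of a bounded set are also locally equicontinuous, so $T_0$ is
compact. If $\phi=T_0\phi$, then $\|\phi\|_*<\infty$ and $\phi-T\phi$ is an
affine function. This function is orthogonal to all $VZ_\alpha$, so it
vanishes by \eqref{moments}. By Lemma \ref{bubble}(b), $\phi$ is a
combination of the $Z_\alpha$. It vanishes to first order at the origin,
whereas $Z_0(0)\ne0$ and $D^2Q(0)$ is invertible. Hence $\phi=0$, and
$\Id-T_0$ is invertible.

After scaling, $T_{B,\eps}$ becomes $\one_{B_R}T_0\one_{B_R}$ with $R$
proportional to $1/\eps$. By the displayed estimate and \eqref{weighted},
this differs from $T_0$ by $O(R^{-1/4})$ in operator norm. The lemma
follows from a Neumann series.
\end{proof}

\begin{lemma}\label{jets}
Let $x_1,\dots,x_J$ be distinct points of a compact set $K\subset\R^n$.
Linear combinations of the functions $\Gamma(\cdot-y)$, $y\notin K$, take
arbitrary values and gradients at these points.
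\end{lemma}
\begin{proof}
Otherwise a nontrivial sum
$\sum_j(\alpha_j+\beta_j\cdot\nabla)\Gamma(x_j-y)$ vanishes for
$y\notin K$. By analyticity it vanishes for all $y\notin\{x_1,\dots,x_J\}$.
Its singularities then force $\beta_j=0$ and $\alpha_j=0$.
\end{proof}

\subsection{The nonlinear problem}
\begin{proof}[Proof of Theorem \ref{realize}(i)]
Let $D\Subset\Omega$ be open, with no pole on its boundary. It suffices to
construct solutions $u_\lambda>0$ in $D$ with $u_\lambda/\lambda\to F$ in
$L^1(D)$ as $\lambda\to0$. Write $F=h+\sum_ic_i\Gamma(\cdot-q_i)$, where
the sum is finite, $q_i\in D$, and $h$ is polyharmonic near $\overline D$.
Choose small balls $B_i\Subset D$ centered at the $q_i$, with disjoint
closures. Put
\[
I_p\eps_i^a=\lambda c_i,\qquad U_i=Q_{\eps_i,q_i},\qquad
W=\lambda h+\sum_iU_i,\qquad\eps=\lambda^{1/a}.
\]
Away from the poles, $W/\lambda=F+O(\eps^2)$. By \eqref{balance},
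\begin{equation}\label{ansatz}
W=U_i+\lambda\,O(|x-q_i|^2+\eps^2)\quad\text{in }B_i.
\end{equation}
Since $F>0$, it follows that $W\ge c\lambda$ in $D$ for small $\lambda$.

Let $\rho$ be the minimum of $1$ and the distances to the $q_i$. We use the
spaces
\[
X=\rho^{3/2}L^\infty(D),\qquad Y=\rho^{3/2-2m}L^\infty(D).
\]
By Lemma \ref{jets}, fix a finite-dimensional space of functions,
polyharmonic near $\overline D$, whose elements are uniquely determined by
arbitrary values and gradients at the $q_i$. Let $\mathcal Kf$ be
$\Gamma*(\one_Df)$ minus the element of this space having the same values
and gradients. Then $L\mathcal Kf=f$, and $\mathcal K:Y\to X$ is bounded by
\eqref{weighted}.

Put $\mathcal V=\sum_i\one_{B_i}V_{\eps_i,q_i}$. For $\|\phi\|_X\le1$, the
source $f_i=\one_{B_i}V_{\eps_i,q_i}\phi$ satisfies
$|f_i|\le C\eps^{1/4}|x-q_i|^{5/4-2m}$. Hence $\Gamma*f_i$ is
$O(\eps^{1/4})$ in $D$, and so are its gradient at $q_i$ and its $C^2$ norm
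on each $B_j$, $j\ne i$. On every $B_j$, including $B_i$, the difference
$\mathcal Kf_i-T_{B_i,\eps_i}\phi$ therefore has $C^2$ norm $O(\eps^{1/4})$
and vanishes to first order at $q_j$. Consequently
\begin{equation}\label{blocks}
\Big\|\mathcal K\mathcal V-\sum_iT_{B_i,\eps_i}\Big\|_{X\to X}\le C\eps^{1/4}.
\end{equation}
By Lemma \ref{inverse}, $\Id-\mathcal K\mathcal V$ has a uniformly bounded
inverse on $X$.

We solve
\begin{equation}\label{fixed}
\phi=(\Id-\mathcal K\mathcal V)^{-1}\mathcal KE(\phi),\qquad
E(\phi)=(W+\phi)^p-LW-\mathcal V\phi,
\end{equation}
on the ball $\|\phi\|_X\le\theta\lambda$, where $\theta$ is fixed so that
$|\phi|\le W/2$. Off the balls $B_i$ we have $E(0)=O(\lambda^p)$. In $B_i$,
\eqref{ansatz} gives
\[
|E(0)|\le C\lambda U_i^{p-1}(\rho^2+\eps^2)+C\lambda^p.
\]
Thus $\|E(0)\|_Y\le C(\lambda\eps^{1/2}+\lambda^p)=o(\lambda)$. For every
$\tau>0$, and for $U>0$ and $U+b\ge0$,
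\[
|(U+b)^{p-1}-U^{p-1}|\le\tau U^{p-1}+C_\tau|b|^{p-1}.
\]
Moreover $\rho^{2m}U_i^{p-1}\le C$, and $W+\phi=U_i+O(\lambda)$ in $B_i$.
It follows that $\rho^{2m}|p(W+\phi)^{p-1}-\mathcal V|\to0$, uniformly in
$D$ and in $\phi$. So the Lipschitz constant of $E$ from our ball to $Y$
tends to zero. The contraction principle gives a solution with
$\|\phi\|_X=o(\lambda)$. The function $u_\lambda=W+\phi$ is a bounded weak
solution of \eqref{pde} with a positive lower bound. It is therefore
smooth, and $u_\lambda/\lambda\to F$ in $L^1(D)$.
\end{proof}

\section{Balanced configurations of least energy}\label{config}
We prove Theorem \ref{realize}(ii). A profile independent of $x_n$ has no
poles, because $P$ is discrete. Theorem \ref{profile} and Lemma \ref{zeros}
then give the stated conditions, including continuity.

Conversely, let $f$ satisfy these conditions, and put $\nu=(-\Delta)^mf$.
Fix an open set $D\Subset\Omega$ and a compact set $K\subset\omega$ with
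$\overline D\subset K^\circ\times\R$, where $K^\circ$ is the interior of
$K$. By part (i) and a diagonal argument, it suffices to approximate $f$ in
$L^1(D)$ by positive functions which are polyharmonic in $D$ except at
finitely many balanced poles. Let $\nu_K=\one_K\nu$ have mass $M$. If $M=0$
we add a small constant to $f$, so we assume $M>0$.

\subsection{The periodic kernel}
Write $H_t^j$ for the heat kernel of $\R^j$, and put $H_t=H_t^{n-1}$ and
$\mathrm d_mt=t^{m-1}\dd t/(m-1)!$. Thus $\Gamma=\int_0^\infty H_t^n\dm$.
For a small period $\ell>0$, define
\[
\theta_t(x_n)=\ell\sum_{j\in\Z}H^1_t(x_n-j\ell)
=1+2\sum_{j\ge1}e^{-4\pi^2j^2t/\ell^2}\cos(2\pi jx_n/\ell),
\]
\begin{align*}
g(x')&=\int_0^\infty\big[H_t(x')-\one_{t>1}H_t(0)\big]\dm,\\
G_\ell(x)&=\int_0^\infty\big[H_t(x')\theta_t(x_n)-\one_{t>1}H_t(0)\big]\dm.
\end{align*}
The subtraction makes the integrals converge also for $s=1$. The function
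$g$ is a fundamental solution of $(-\Delta)^m$ in $\R^{n-1}$. On the
cylinder $\R^{n-1}\times(\R/\ell\Z)$ we have $LG_\ell=\ell\delta_0$. The
average of $G_\ell$ in $x_n$ is $g$, and by scaling
\begin{equation}\label{L1}
\ell^{-1}\|G_\ell-g\|_{L^1}\le
\int_0^\infty\ell^{-1}\|\theta_t-1\|_{L^1}\dm=C\ell^{2m}.
\end{equation}
Near the origin, $G_\ell-\ell\Gamma$ is smooth and even. Its value there is
\[
\gamma_\ell=\int_0^\infty H_t(0)\big[\theta_t(0)-\ell H^1_t(0)-\one_{t>1}\big]\dm.
\]
Let $\widetilde G_\ell$ equal $G_\ell$ off the origin and $\gamma_\ell$ at
the origin. For $0<\tau<1$, let $g_\tau$ be defined like $g$, with the
integral restricted to $t>\tau$. It is continuous and increases to $g$ as
$\tau\downarrow0$. The integrands of $G_\ell$ and $\gamma_\ell$ are
nonnegative for $t<\tau$. Hence, for fixed $\tau$ and $\ell\to0$,
\begin{equation}\label{lower}
\widetilde G_\ell(x)\ge g_\tau(x')-o(1)\quad\text{uniformly, including }x=0.
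\end{equation}

Put $h=f-g*\nu_K$. It is polyharmonic in $K^\circ$. It is also continuous
on $K$. Indeed, if $\chi$ is a cutoff equal to one near $K$, then $g*\nu_K$
and $g*(\chi\nu-\nu_K)$ are lower semicontinuous, and their sum is
continuous.

\subsection{Minimizers are balanced and nonnegative}
Let $\mathcal C=K\times(\R/\ell\Z)$. Let $\mathcal H$ be the Banach space of
continuous functions on $\mathcal C$ which are polyharmonic over $K^\circ$.
For $\psi\in\mathcal H$, consider
\[
E_\ell(\mu)=\frac12\sum_{i,j}b_ib_j\widetilde G_\ell(q_i-q_j)
+\sum_ib_i(h+\psi)(q_i)
\]
on all finitely supported measures $\mu=\sum b_i\delta_{q_i}\ge0$ of mass
$M$ on $\mathcal C$, the points $q_i$ being distinct.

\begin{lemma}\label{minimizer}
There is a minimizer $\mu_\ell$ with at most $N_\ell$ atoms, where $N_\ell$
does not depend on $\psi$. For a constant $c_\ell$, the function
\[
F_\ell=h+\psi+G_\ell*\mu_\ell-c_\ell
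\]
is nonnegative on $\mathcal C$, and its poles over $K^\circ$ are balanced.
\end{lemma}
\begin{proof}
Along $\mu+t(\delta_{q_i}-\delta_{q_j})$, the energy is a quadratic
polynomial in $t$ with leading coefficient $\gamma_\ell-G_\ell(q_i-q_j)$.
Since $G_\ell$ tends to $+\infty$ at the origin, this coefficient is
negative when $q_i$ and $q_j$ are closer than some $d_\ell>0$. In that case
we can move all the mass of one of the two atoms to the other without
increasing the energy. Repeating this, we may restrict the minimization to
measures whose atoms are $d_\ell$-separated. Such measures have at most
$N_\ell$ atoms. They form a compact family on which $E_\ell$ is continuous,
so a minimizer exists.

Put $\Phi=h+\psi+\widetilde G_\ell*\mu_\ell$ and
$c_\ell=M^{-1}\int\Phi\dd\mu_\ell$. Differentiating the energy along
$(1-t)\mu_\ell+tM\delta_x$ at $t=0$ gives $\Phi(x)\ge c_\ell$ for every
$x\in\mathcal C$. Equality must then hold at each atom. Thus $F_\ell\ge0$,
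and the regular part $F_\ell-\ell b_i\Gamma(\cdot-q_i)$ vanishes at $q_i$.
If $q_i$ lies over $K^\circ$, we may also move it. Since
$G_\ell-\ell\Gamma$ is even, this shows that the gradient of the regular
part vanishes at $q_i$.
\end{proof}

\begin{lemma}\label{generic}
For $\psi$ in a dense subset of $\mathcal H$, the function $F_\ell$ has only
finitely many zeros in $K^\circ\times(\R/\ell\Z)$.
\end{lemma}
\begin{proof}
Put $J=(n+1)N_\ell+2$. Consider the manifold of all data consisting of a
constant $c$, real numbers $b_i$ and points $q_i$ of the cylinder for
$i\le N_\ell$, and $J$ distinct points $x_j$ over $K^\circ$ which differ
from the $q_i$. Its dimension is $1+(n+1)N_\ell+nJ<(n+1)J$. To $\psi$ and
these data, assign the values and gradients of
$h+\psi+\sum_ib_iG_\ell(\cdot-q_i)-c$ at the $x_j$. This is a smooth map
into $\R^{(n+1)J}$. Its derivative in $\psi$ is surjective, because the
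proof of Lemma \ref{jets} applies to $G_\ell$ on the cylinder. By the
Sard--Smale theorem \cite{Sm}, zero is a regular value of the map with
$\psi$ fixed, for a residual set of $\psi$. By the dimension count, zero is
then not attained. Since $F_\ell\ge0$, its gradient vanishes at each
interior zero. So there are fewer than $J$ such zeros.
\end{proof}

\subsection{Convergence to the obstacle solution}
For each $\ell$, choose $\psi$ as in Lemma \ref{generic}, with
$\|\psi\|_\infty\le\ell$. For measures $\sigma\ge0$ of mass $M$ on $K$, set
\[
E(\sigma)=\frac12\iint g(x'-y')\dd\sigma\dd\sigma+\int h\dd\sigma.
\]
We have $h+g*\nu_K=f$ and $\int f\dd\nu_K=0$. Hence, if
$E(\sigma)<\infty$,
\begin{equation}\label{convex}
E(\sigma)-E(\nu_K)=\frac12\int_0^\infty
\|H_{t/2}*(\sigma-\nu_K)\|_{L^2}^2\dm+\int f\dd\sigma.
\end{equation}
Since $f\ge0$, the unique minimizer of $E$ is $\nu_K$.

Choose $N$ independent random points of $\mathcal C$, with $x'$ distributed
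according to $\nu_K/M$ and $x_n$ uniform, and give each the mass $M/N$.
They are almost surely distinct. Their expected energy is
\[
\frac{N-1}{2N}\iint g\dd\nu_K\dd\nu_K+\frac{M^2\gamma_\ell}{2N}
+\int h\dd\nu_K+O(\ell).
\]
Letting $N\to\infty$ gives $E_\ell(\mu_\ell)\le E(\nu_K)+O(\ell)$.

Let $\sigma_\ell$ be the projection of $\mu_\ell$ to $K$, and let $\sigma$
be a weak limit point as $\ell\to0$. By \eqref{lower} and monotone
convergence, $E(\sigma)\le\liminf E_\ell(\mu_\ell)$ along the corresponding
sequence. Thus $\sigma=\nu_K$. It follows that
$\sigma_\ell\rightharpoonup\nu_K$ and $E_\ell(\mu_\ell)\to E(\nu_K)$.
Consequently
\[
Mc_\ell=2E_\ell(\mu_\ell)-\int(h+\psi)\dd\mu_\ell
\longrightarrow2E(\nu_K)-\int h\dd\nu_K=\int f\dd\nu_K=0.
\]
Regard $F_\ell$ as a periodic function on $K\times\R$. By \eqref{L1} and
the weak convergence, $F_\ell\to h+g*\nu_K=f$ in $L^1(D)$.

In $\overline D$, the function $F_\ell$ has finitely many poles and
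finitely many zeros. By Lemma \ref{jets}, there is a function $\pi$,
polyharmonic near $\overline D$, which equals one at these zeros and
vanishes to first order at these poles. For small $t>0$, the function
$F_\ell+t\pi$ is positive on $\overline D$, and its poles there are
balanced. This completes the proof of Theorem \ref{realize}.\qed

\section{A lattice of bubbles and the defect measure}\label{lattice}
We prove Theorem \ref{defect}. Let $s\in\{1,2\}$, $d=s+3$ and $l=2m-3$. We
work on $\mathcal M=(\R^d/\Z^d)\times\R^l$, and write
$\langle z\rangle=1+|z|$.

\subsection{Positivity of the lattice potential}
Let $\Theta_t$ be the heat kernel of $\R^d/\Z^d$, and define
\begin{align*}
G^\perp(y,z)&=\int_0^\infty(\Theta_t(y)-1)H_t^l(z)\dm,\\
G^0(z)&=\int_0^\infty H_t^l(0)\Big[e^{-|z|^2/4t}-1+\frac{|z|^2}{4t}\Big]\dm.
\end{align*}
Then $G^0=c_0|z|^3$ with $c_0>0$, and $G^0$ is a fundamental solution of
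$(-\Delta_z)^m$. The function $G^\perp$ is integrable on $\mathcal M$, and
it decays exponentially with its derivatives as $|z|\to\infty$. The sum
$G=G^\perp+G^0$ satisfies $LG=\delta_0$. Near the origin, $G-\Gamma$ is
smooth and even. Denote its value at the origin by $\gamma$.

\begin{lemma}\label{positive}
For large $\kappa$, the function $F=G-\gamma+\kappa|z|^2$ satisfies
$F\ge c\langle z\rangle^3$ on $\mathcal M$, and $F=\Gamma+O(|x|^2)$ near the
origin.
\end{lemma}
\begin{proof}
We use the theta functions
\[
\vartheta_2(\tau)=\sum_{j\in\Z}e^{-\tau(j+1/2)^2},\quad
\vartheta_3(\tau)=\sum_{j\in\Z}e^{-\tau j^2},\quad
\vartheta_4(\tau)=\sum_{j\in\Z}(-1)^je^{-\tau j^2}.
\]
Jacobi's product formula shows that $\vartheta_4$ increases from $0$ to
$1$, and that $\sum_je^{-\tau(j+t)^2}\ge\vartheta_2(\tau)$ for all real
$t$. From the definitions,
\[
G(y,0)-\gamma=\int_0^\infty H_t^l(0)
\big[\Theta_t(y)-\Theta_t(0)+H_t^d(0)\big]\dm.
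\]
With $\tau=1/(4t)$, we obtain
\begin{equation}\label{theta}
G(y,0)-\gamma\ge c\int_0^\infty\tau^{a-1}
\big(1+\vartheta_2^d-\vartheta_3^d\big)\dd\tau.
\end{equation}
For $s=1$, Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$
shows that the integrand is positive.

For $s=2$ we have $a=1$. The same identity and
$\vartheta_3(\tau)\vartheta_4(\tau)=\vartheta_4(2\tau)^2\le1$ give
\[
\vartheta_3^5-\vartheta_2^5
\le\tfrac54\vartheta_3(\vartheta_3^4-\vartheta_2^4)\le\tfrac54\vartheta_4^3.
\]
Since $\vartheta_4(2)<0.731$ and $\vartheta_4(3)<0.901$, the integrand in
\eqref{theta} exceeds $1/2$ on $(0,2]$ and is positive on $[2,3]$. For
$\tau\ge3$ we have $\vartheta_3\le1+2.001e^{-\tau}<1.1$, so
$\vartheta_3^5-1\le15e^{-\tau}$. The integral is at least $1-15e^{-3}>0$.

In both cases, $G-\gamma$ has a positive lower bound on $\{z=0\}$. By lower
semicontinuity, it has one on a neighborhood of this torus. Also
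$G-\gamma\ge c_0|z|^3-C$. A large $\kappa$ gives the first assertion. The
second follows from the evenness of $G-\Gamma$.
\end{proof}

\subsection{The solution up to the nonlinear scale}
Let $\delta>0$ be small and $R$ large. Put
\[
\lambda=\delta R^{-3-a},\qquad\beta=(p-1)(3+a),\qquad
I_p\eps^a=\lambda,\qquad U=Q_{\eps,0}.
\]
Then $\lambda^{p-1}=\delta^{p-1}R^{-\beta}$ and $3p+2m=3+\beta$. Let
$B=B_{1/8}$, and let $\zeta$ be a radial cutoff equal to one on $B$ and
supported in $B_{1/4}$. On $\mathcal M_R=\mathcal M\cap\{|z|<R\}$, define
\[
W=\lambda F+\zeta(U-\lambda\Gamma).
\]
Because $m\ge2$, the term $\kappa|z|^2$ is polyharmonic. Hence
$LW=\zeta U^p+O(\lambda\eps^2)$, where the error is supported in
$B_{1/4}\setminus B$. In $B$ we have $W=U+\lambda O(|x|^2)$. For large $R$,
Lemma \ref{positive} gives $W\ge c\lambda\langle z\rangle^3$ everywhere.
Also $W\le C\lambda\langle z\rangle^3$ outside $B$.

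We work with functions on $\mathcal M_R$ which are even in $y$ and radial
in $z$. Let $\rho$ be the minimum of $1$ and the distance to the origin.
Let $X$ and $Y$ be the weighted $L^\infty$ spaces with the weights
\[
w_X=\rho^{3/2}\langle z\rangle^3,\qquad
w_Y=\begin{cases}\rho^{3/2-2m},&|z|\le1,\\ R^{-\beta}|z|^{3p},&1<|z|<R.\end{cases}
\]
Split $f\in Y$ as $f_1+f_2$, where $f_1=\one_{|z|\le1}f$. Let $\bar f_2$ be
the average of $f_2$ in $y$. For radial functions on $\R^l$, put
\[
\mathcal I\varphi(r)=\int_0^rt^{1-l}\int_0^t\sigma^{l-1}\varphi(\sigma)\dd\sigma\dd t,
\]
so that $\Delta_z\mathcal I\varphi=\varphi$. Define
\[
\mathcal K'f=G*f_1+G^\perp*f_2+(-\mathcal I)^m\bar f_2,\qquad
\mathcal Kf=\mathcal K'f-\mathcal K'f(0).
\]
Then $L\mathcal Kf=f$.

The operator $\mathcal K:Y\to X$ is bounded independently of $R$. To see
this, let $\|f\|_Y\le1$. Then $|G*f_1|\le C\langle z\rangle^3$. Since
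$|f_2|\le|z|^{3-2m}\le1$, the function $G^\perp*f_2$ is bounded, and it has
bounded $C^2$ norm near the origin. The last term vanishes for $|z|\le1$
and is at most $CR^{-\beta}|z|^{3p+2m}\le C|z|^3$. Finally,
$\nabla\mathcal K'f(0)=0$ by symmetry, so \eqref{weighted} gives
$|\mathcal Kf|\le C|x|^{3/2}$ near the origin.

Put $\mathcal V=\one_BV_{\eps,0}$. The proof of \eqref{blocks}, with the
smoothness of $G-\Gamma$ near the origin, gives
$\|\mathcal K\mathcal V-T_{B,\eps}\|_{X\to X}\le C\eps^{1/4}$. Thus
$\Id-\mathcal K\mathcal V$ is uniformly invertible. We solve \eqref{fixed}
on a ball $\|\phi\|_X\le\theta\lambda$, with $\theta$ independent of
$\delta$ and $R$, on which $|\phi|\le W/2$. For $|z|\le1$, the estimates of
Section \ref{glue} apply without change. For $|z|>1$ we have
\[
W^p\le C\delta^{p-1}\lambda\,w_Y,\qquad W^{p-1}w_X\le C\delta^{p-1}w_Y.
\]
Consequently, as $R\to\infty$,
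\[
\|E(0)\|_Y\le(C\delta^{p-1}+o(1))\lambda,\qquad
\operatorname{Lip}E\le C\delta^{p-1}+o(1).
\]
Fix $\delta$ small. For all large $R$, the contraction principle gives a
positive smooth solution $v_R=W+\phi$ of \eqref{pde} in $\mathcal M_R$,
with $W/2\le v_R\le3W/2$.

\begin{proof}[Proof of Theorem \ref{defect}]
Regard $v_R$ as a periodic function, and put $u_R(x)=R^av_R(Rx)$. It solves
\eqref{pde} for $|z|<1$. Outside the balls $R^{-1}((j,0)+B)$, $j\in\Z^d$,
\begin{equation}\label{twosided}
c(R^{-1}+|z|)^3\le u_R\le C(R^{-1}+|z|)^3.
\end{equation}
In $B$ we have $v_R=U+O(\lambda)$, so $\int_Bv_R^p=\lambda(1+o(1))$. The
mass of $u_R^p$ in each small ball is therefore
\[
R^{-a}\lambda(1+o(1))=\delta R^{-d}(1+o(1)),
\]
because $d=3+2a$. These balls are centered on the lattice
$R^{-1}\Z^d\times\{0\}$. Their total contribution to $u_R^p\dd x$ converges
to $\delta\,\mathcal H^d|_{\{z=0\}}$.

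By Theorem \ref{main}(i), some sequence $u_{R_k}$ converges in $L^1_\loc$
and almost everywhere to a function $u$. By \eqref{twosided},
$c|z|^3\le u\le C|z|^3$, and the remaining part of $u_{R_k}^p$ converges to
$u^p$ in $L^1_\loc$. This proves the equation for $u$. The limit of
$u_{R_k}^p\dd x$ has a nonzero singular part in $B_{1/2}$. Hence no
subsequence of $u_{R_k}$ is bounded in $L^q(B_{1/2})$ when $q>p$.
\end{proof}

\end{document}
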